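\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\me}{\mathsf{e}}
\newcommand{\mi}{\mathsf{i}}
\newcommand{\mq}{\mathsf{q}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\Dsg}{\mathsf{D}_{\mathsf{sg}}}
\newcommand{\smod}{\mathsf{mod}\text{-}}
\newcommand{\Mod}{\mathsf{Mod}\text{-}}
\newcommand{\fg}{\textup{\textsf{Fg}}}
\newcommand{\env}{\mathrm{env}}
\newcommand{\Lt}{\otimes^{\mathbb L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\rr}{\mathfrak r}
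\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\begin{document}

\title[Split arrow removals]{Split arrow removals, singular equivalences and the Fg condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We allow the arrows removed from a bound quiver algebra to occur in the relations, provided that the quotient splits. We determine when restriction is an eventually homological isomorphism or a singular equivalence, and we compare Gorensteinness and the \fg{} condition. We also show that \fg{} is invariant under all singular equivalences of Gorenstein algebras if and only if the ground field has positive characteristic.
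\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and the main results}

The arrow removal of \cite{GPS} passes from a bound quiver algebra $\Lambda=kQ/I$ to a quotient $\Gamma$ by deleting arrows which are not needed to write down the relations. The quotient is also a subalgebra. Erdmann, Psaroudakis and Solberg \cite{EPS} proved four things about this operation. The restriction functor $\me\colon\smod\Lambda\to\smod\Gamma$ is an eventually homological isomorphism, Gorensteinness is invariant, $\me$ induces a singular equivalence, and the finite generation condition \fg{} for Hochschild cohomology is invariant. This raises two questions.

\begin{problem}
For which sets of arrows do these conclusions hold? Is the invariance of \fg{} forced by that of Gorensteinness and of the singularity category?
\end{problem}

Let $K$ be the ideal of $\Lambda$ generated by a non-empty set of arrows, and put $\Gamma=\Lambda/K$. We call this a \emph{split arrow removal} if the subalgebra generated by the vertices and the remaining arrows maps isomorphically onto $\Gamma$. Such sets of arrows are called pre-removable in \cite{Gia}. In a monomial algebra every set of arrows has this property. Put $S=\Lambda/\rad\Lambda$. A right bounded complex is \emph{pro-perfect} if every morphism from it to a bounded complex factors through a perfect complex.

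\begin{thmA}
Let $\Lambda\to\Gamma=\Lambda/K$ be a split arrow removal over any field.
\begin{enumerate}[\rm(i)]
\item The functor $\me$ is an eventually homological isomorphism if and only if $\pd_{\Lambda^\env}K<\infty$. The optimal bound is then the last degree in which $\Ext^*_\Lambda(S,S)$ and $\Ext^*_\Gamma(S,S)$ have different dimensions.
\item Suppose $\pd K_\Lambda<\infty$. Then $\Lambda$ is Gorenstein if and only if $\Gamma$ is Gorenstein and $\pd{}_\Lambda K<\infty$.
\item The functor $\me$ induces an equivalence $\Dsg(\Lambda)\to\Dsg(\Gamma)$ if and only if $S\Lt_\Lambda K$ is pro-perfect. It does so for both right and left modules if and only if $\pd_{\Lambda^\env}K<\infty$.
\item If $\Lambda$ satisfies \fg{}, then so does $\Gamma$. If $\me$ induces a singular equivalence, then $\Lambda$ satisfies \fg{} if and only if $\Gamma$ does and $\pd_{\Lambda^\env}K<\infty$.
\end{enumerate}
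In particular, the four conclusions above hold simultaneously if and only if $\pd_{\Lambda^\env}K<\infty$.
\end{thmA}

The arrow removals of \cite{GPS,EPS} are the case where $K$ is a projective bimodule, see \cite{Gia}. The answer to the second question depends only on the characteristic. Here a singular equivalence is an arbitrary $k$-linear triangle equivalence of singularity categories.

\begin{thmB}
Let $k$ be a field, and consider bound quiver algebras over $k$.
\begin{enumerate}[\rm(i)]
\item Suppose $\operatorname{char}k>0$. Then $\Lambda$ satisfies \fg{} if and only if the graded centre of $\Ext^*_\Lambda(S,S)$ is noetherian and $\Ext^*_\Lambda(S,S)$ is a finitely generated module over it.
\item Suppose $\operatorname{char}k>0$. If two Gorenstein algebras are singularly equivalent and one satisfies \fg{}, then so does the other.
\item If $\operatorname{char}k=0$, then both statements are false. There are singularly equivalent Gorenstein algebras, having a common split arrow removal, of which exactly one satisfies \fg{}.
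\end{enumerate}
\end{thmB}

We compare these theorems with earlier work. The results of \cite{EPS} were extended to bounded extensions by Qin, Xu, Zhang and Zhou \cite{QXZZ}. Gorensteinness and singularity categories were compared for cleft extensions by a perfect nilpotent bimodule by Kostas \cite{Kos}. These are sufficient conditions. Both require $K$ to be tensor nilpotent over $\Gamma$ and certain $\Tor$-groups to vanish, and we assume neither. Han, Qin and Wang \cite{HQW} characterise standard eventually homological isomorphisms by tensor-perfect complexes of bimodules, and transfer Gorensteinness and \fg{} along singular equivalences with sufficiently many adjoints. Part (i) of Main Theorem A, and the sufficiency of $\pd_{\Lambda^\env}K<\infty$, are close to their results. The main additions in that theorem are the one-sided criteria in (ii) and (iii) and the unconditional descent in (iv).

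The criterion in Main Theorem B(i) was known for Koszul algebras \cite{ES}, and a version of it under a formality hypothesis \cite{HS}. In general the image of Hochschild cohomology in the Ext-algebra is the $A_\infty$-centre \cite{BG}, which can be smaller than the graded centre. Statement B(ii) was proved by Skarts{\ae}terhagen \cite{Ska}, in all characteristics, for singular equivalences of Morita type with level. We remove the restriction on the equivalence in positive characteristic, and show that it cannot be removed in characteristic zero. In that characteristic we do not obtain a criterion for \fg{} to ascend along a split arrow removal which is not a singular equivalence.

Section \ref{sec:cleft} sets up the cleft extension attached to a split arrow removal. Sections \ref{sec:ehi} and \ref{sec:gor} prove parts (i)--(iii) of Main Theorem A. Section \ref{sec:fg} proves part (iv) and the positive half of Main Theorem B. The counterexample occupies Section \ref{sec:zero}.

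\section{Cleft extensions and split arrow removals}\label{sec:cleft}

\subsection{Conventions}
Unless stated otherwise, algebras are admissible quotients of path algebras over $k$, modules are finitely generated right modules, and $\otimes=\otimes_k$. Paths are written from left to right. We write $D$ for the $k$-dual and $\Lambda^\env=\Lambda^{\mathrm{op}}\otimes\Lambda$. The singularity category $\Dsg(\Lambda)$ is the quotient of $\mD^b(\smod\Lambda)$ by the subcategory $\thick(\Lambda)$ of perfect complexes.

Every module is filtered by summands of $S$, and every bimodule by summands of $\Hom_k(S,S)$. Induction along such filtrations is referred to as d\'evissage. By minimal resolutions, $Z\in\mD^-(\smod\Lambda)$ is perfect if and only if $\Hom(Z,S[n])=0$ for $n\gg0$. For a bimodule $B$ we have
\[
\Ext^n_{\Lambda^\env}(B,\Hom_k(S,S))\simeq\Hom(S\Lt_\Lambda B,S[n]).
\]
Hence $\pd_{\Lambda^\env}B<\infty$ if and only if $S\Lt_\Lambda B$ is perfect.

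The algebra $\Lambda$ is \emph{Gorenstein} if it has finite injective dimension on both sides, that is, if $\thick(\Lambda)=\thick(D\Lambda)$. This property passes to tensor products, in particular to $\Lambda^\env$. We use two results of Buchweitz \cite[Theorem 4.4.1 and \S6.3]{Buc} on a Gorenstein algebra $\Lambda$.
\begin{enumerate}[(B1)]
\item $\Dsg(\Lambda)$ is triangle equivalent to the homotopy category of acyclic complexes of finitely generated projective modules.
\item For $X,Y\in\mD^b(\smod\Lambda)$, the natural map $\Hom(X,Y[n])\to\Hom_{\Dsg}(X,Y[n])$ is bijective for $n\gg0$.
\end{enumerate}

\subsection{The cleft extension}
A split arrow removal gives algebra homomorphisms
\[
\Gamma\xrightarrow{\ \nu\ }\Lambda\xrightarrow{\ \pi\ }\Gamma,\qquad \pi\nu=1,\qquad K=\operatorname{Ker}\pi\subseteq\rad\Lambda,
\]
and our proofs use nothing else. Let $\me$ and $\mi$ be restriction along $\nu$ and $\pi$. Then $\me\mi=1$, and $\smod\Lambda$ is a cleft extension of $\smod\Gamma$ in the sense of \cite{Bel}. We identify $S$ with $\Gamma/\rad\Gamma$. On right bounded derived categories $\mi$ has the left adjoint $\mq=-\Lt_\Lambda\Gamma$, which preserves perfect complexes.

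The first lemma takes the place of tensor nilpotence. Its proof is the usual descent argument for a nilpotent ideal, compare \cite[\S3]{Mat}.

\begin{lem}\label{lem:thick}
If $\pd K_\Lambda<\infty$, then $\thick(\mi\Gamma)=\thick(\Lambda)$. Consequently both $\mi$ and $\me$ preserve perfect complexes.
\end{lem}
\begin{proof}
Clearly $\mi\Gamma$ is perfect. Put $K_0=\Lambda$ and $K_{j+1}=K_j\Lt_\Lambda K$. These are perfect complexes of right modules, and there are triangles
\[
K_{j+1}\to K_j\to K_j\Lt_\Lambda\Gamma\to K_{j+1}[1]
\]
whose third terms lie in $\thick(\mi\Gamma)$. So the cone of the composite $K_n\to\Lambda$ lies in $\thick(\mi\Gamma)$. As $K_n$ has no cohomology in positive degrees, this composite is determined by its effect on $H^0$, which is the multiplication $K^{\otimes_\Lambda n}\to\Lambda$. It vanishes when $K^n=0$, and then $\Lambda$ is a summand of the cone. Finally, $\me\Lambda\in\thick(\me\mi\Gamma)=\thick(\Gamma)$.
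\end{proof}

\begin{lem}\label{lem:split}
The counit $\mq\mi Z\to Z$ is a split epimorphism for all $Z\in\mD^-(\smod\Gamma)$. If we write $\mq\mi S\simeq S\oplus S'$ accordingly, then $\mi S'\simeq(S\Lt_\Lambda K)[1]$, and
\begin{equation}\label{eq:betti}
\Ext^n_\Lambda(S,S)\simeq\Ext^n_\Gamma(S,S)\oplus\Hom(S',S[n]).
\end{equation}
\end{lem}
\begin{proof}
The composite $\mi Z\to\mi\mq\mi Z\to\mi Z$ of unit and counit is the identity. Applying $\me$ gives the first claim. It also follows that $\mi S'$ is the cone of the unit $S\to S\Lt_\Lambda\Gamma$, and this cone is $(S\Lt_\Lambda K)[1]$. The formula follows by adjunction.
\end{proof}

\section{Eventually homological isomorphisms}\label{sec:ehi}

Following \cite{PSS}, the functor $\me$ is an \emph{eventually homological isomorphism} with bound $t$ if $\Ext^n_\Lambda(X,Y)\simeq\Ext^n_\Gamma(\me X,\me Y)$ for all modules $X,Y$ and all $n>t$. We require the isomorphisms to be $k$-linear, but not to be induced by $\me$. The next result contains Main Theorem A(i).

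\begin{thm}\label{thm:ehi}
For a split arrow removal the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\pd_{\Lambda^\env}K<\infty$.
\item There is a $t$ with $\dim\Ext^n_\Lambda(S,S)=\dim\Ext^n_\Gamma(S,S)$ for all $n>t$.
\item $\me$ is an eventually homological isomorphism.
\end{enumerate}
For $t$ as in {\rm(b)} and $n>t$, the restriction maps
\[
\Ext^n_\Lambda(X,Y)\to\Ext^n_\Gamma(\me X,\me Y)\quad\text{and}\quad\HH^n(\Lambda,B)\to\HH^n(\Gamma,B)
\]
are bijective for all $\Lambda$-modules $X,Y$ and all $\Lambda$-bimodules $B$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:split}, condition (a) says that $\mi S'$ is perfect, and (b) says that $S'$ is perfect. Since $S'$ is a summand of $\mq\mi S'$, (a) implies (b).

Assume (b). The map $\Ext^n_\Lambda(S,S)\to\Ext^n_\Gamma(S,S)$ is onto for all $n$ because $\me\mi=1$, so it is bijective for $n>t$. Therefore the fibre of
\[
\RHom_\Lambda(X,Y)\to\RHom_\Gamma(\me X,\me Y)
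\]
has no cohomology in degrees above $t$ when $X=Y=S$. By d\'evissage the same holds for all $X$ and $Y$. This gives the first family of bijections, and hence (c). The same argument, starting from $B=\Hom_k(S,S)$, gives the second family.

Assume (c). Then (b) holds, so $S'$ is perfect. Moreover $\Ext^n_\Lambda(\mi\Gamma,S)\simeq\Ext^n_\Gamma(\Gamma,S)=0$ for $n\gg0$, so $\mi$ preserves perfect complexes. Thus $\mi S'$ is perfect, which is (a).
\end{proof}

\begin{exam}
Let $Q$ have arrows $a\colon1\to2$, $b\colon2\to1$ and a loop $x$ at $2$. Put $\Lambda=kQ/\langle x^2,ab,axb\rangle$ and remove $a$ and $b$, so that $\Gamma=k\times k[x]/(x^2)$. The Betti numbers of the two simple $\Lambda$-modules are $1,1,2,0,0,\dots$ and $1,2,1,1,1,\dots$. Hence (b) holds with $t=2$. Both removed arrows occur in the relations. The $\Gamma$-bimodule $e_2Ke_2\simeq\Gamma e_2\otimes e_2\Gamma$ is a summand of $K$, so $K$ is not tensor nilpotent.
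\end{exam}

\section{Gorenstein algebras and singular equivalences}\label{sec:gor}

\subsection{Gorenstein algebras}
We prove Main Theorem A(ii). Some hypothesis on $K$ is needed, since the trivial extension $\Gamma\ltimes D\Gamma$ is selfinjective for every $\Gamma$.

\begin{thm}\label{thm:gor}
Suppose $\pd K_\Lambda<\infty$. Then $\Lambda$ is Gorenstein if and only if $\Gamma$ is Gorenstein and $\pd{}_\Lambda K<\infty$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:thick} we have $\thick(\mi\Gamma)=\thick(\Lambda)$. By the same lemma for left modules and duality, $\pd{}_\Lambda K<\infty$ is equivalent to $\thick(\mi D\Gamma)=\thick(D\Lambda)$. If $\Gamma$ is Gorenstein, then $\thick(\mi\Gamma)=\thick(\mi D\Gamma)$. So in that case $\Lambda$ is Gorenstein precisely when $\pd{}_\Lambda K<\infty$.

It remains to see that $\Gamma$ is Gorenstein if $\Lambda$ is. The module $\me D\Lambda=D\Gamma\oplus DK$ is perfect by Lemma \ref{lem:thick}, and hence so is $D\Gamma$. The perfect module $\mi\Gamma$ has finite injective dimension, and $\Ext^n_\Gamma(S,\Gamma)$ is a summand of $\Ext^n_\Lambda(S,\mi\Gamma)$. So $\Gamma_\Gamma$ has finite injective dimension.
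\end{proof}

\subsection{Singularity categories}
Let $\mathcal D(\Lambda)=\mD^-(\smod\Lambda)/\thick(\Lambda)$, which contains $\Dsg(\Lambda)$ as a full subcategory. By the calculus of fractions, $Z$ is pro-perfect if and only if $\Hom_{\mathcal D}(Z,Y)=0$ for all $Y\in\mD^b(\smod\Lambda)$. It suffices to test this on the shifts of $S$. Thus the pro-perfect complexes form a thick subcategory. Its bounded objects are the perfect complexes.

\begin{thm}\label{thm:sing}
The functor $\me$ induces an equivalence $\Dsg(\Lambda)\to\Dsg(\Gamma)$ if and only if $S\Lt_\Lambda K$ is pro-perfect. In this case $\pd K_\Lambda<\infty$.
\end{thm}
\begin{proof}
If $\me$ induces an equivalence, then $\mi\Gamma$ is perfect because $\me\mi\Gamma$ is. If $S\Lt_\Lambda K$ is pro-perfect, then so is $\Lambda\Lt_\Lambda K=K$ by d\'evissage. Thus both conditions imply $\pd K_\Lambda<\infty$, which we now assume. By Lemma \ref{lem:thick} the functors $\me$, $\mi$ and $\mq$ descend to the categories $\mathcal D$, and the adjunction descends with them.

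Since $\me\mi=1$, the functor $\me$ is an equivalence of singularity categories if and only if $\mi$ is. The image of $\mi$ contains the simple modules, so $\mi$ is an equivalence as soon as it is fully faithful. By d\'evissage it is fully faithful if and only if
\[
\Hom_{\mathcal D}(S,S[n])\to\Hom_{\mathcal D}(\mi S,\mi S[n])\simeq\Hom_{\mathcal D}(S\oplus S',S[n])
\]
is bijective for all $n\in\mathbb Z$. This says that $S'$ is pro-perfect.

By Lemma \ref{lem:split} it remains to show that $S'$ is pro-perfect if and only if $\mi S'$ is. If $\mi S'$ is pro-perfect, then so is $\mq\mi S'$ by adjunction, and hence so is its summand $S'$. Conversely, a morphism from $\mi S'$ to a bounded complex factors through $\mi(\tau^{\geq-n}S')$ for some $n$. If $S'$ is pro-perfect, then $S'\to\tau^{\geq-n}S'$ factors through a perfect complex, and $\mi$ preserves perfect complexes.
\end{proof}

The following corollary completes Main Theorem A(iii).

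\begin{cor}\label{cor:sing}
The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\pd_{\Lambda^\env}K<\infty$.
\item Restriction induces a singular equivalence for both right and left modules.
\item $\me$ induces a singular equivalence and $\pd{}_\Lambda K<\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem \ref{thm:sing} and its left-handed version give (a)$\Rightarrow$(b)$\Rightarrow$(c). Under (c) the complex $S\Lt_\Lambda K$ is pro-perfect and bounded, so it is perfect.
\end{proof}

\begin{exam}
The condition in Theorem \ref{thm:sing} holds if all the right modules $\Tor^\Lambda_n(S,K)$ have finite projective dimension, for then the truncations of $S\Lt_\Lambda K$ are perfect. For instance, take a loop $x$ at $1$ and an arrow $b\colon1\to2$ with relations $x^2=xb=0$, and remove $b$. These modules are then projective, while $\pd{}_\Lambda K=\infty$. So $\me$ is a singular equivalence but not an eventually homological isomorphism.
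\end{exam}

\begin{exam}
The splitting cannot be omitted. The Auslander algebra of $k[x]/(x^3)$ has arrows $a\colon1\to2$, $b\colon2\to1$, $c\colon2\to3$, $d\colon3\to2$ and relations $ab=0$, $ba=cd$. Its global dimension is finite, so $K=\langle c\rangle$ has finite projective dimension as a bimodule. In the quotient by $K$ we have $ab=ba=0$, and the global dimension is infinite.
\end{exam}

\section{The \fg{} condition}\label{sec:fg}

Write $E(\Lambda)=\Ext^*_\Lambda(S,S)$. The characteristic homomorphism $\chi_\Lambda\colon\HH^*(\Lambda)\to E(\Lambda)$ takes values in the graded centre \cite{SS}. The algebra $\Lambda$ satisfies \fg{} if $\HH^*(\Lambda)$ is noetherian and $E(\Lambda)$ is a finitely generated module over it. Such an algebra is Gorenstein \cite{EHSST}. The following reformulation is well known.

\begin{lem}\label{lem:fg}
$\Lambda$ satisfies \fg{} if and only if $E(\Lambda)$ is a finitely generated module over a subalgebra $H\subseteq\HH^*(\Lambda)$ generated by finitely many homogeneous elements of positive even degree.
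\end{lem}
\begin{proof}
If $\HH^*(\Lambda)$ is noetherian, then it is generated over $\HH^0(\Lambda)$ by finitely many homogeneous elements of positive degree. Let $H$ be generated by their squares. Conversely, if $E(\Lambda)=\HH^*(\Lambda,\Hom_k(S,S))$ is finitely generated over $H$, then so is $\HH^*(\Lambda,\Lambda)$ by d\'evissage.
\end{proof}

The generators of $H$ may be replaced by powers, so their degrees can be taken as large as we wish.

\subsection{Split arrow removals}
On Hochschild cochains, $f\mapsto\pi f\nu^{\otimes n}$ commutes with differentials and cup products. It induces an algebra homomorphism $\rho\colon\HH^*(\Lambda)\to\HH^*(\Gamma)$. As $K$ annihilates $S$, we have
\begin{equation}\label{eq:square}
\chi_\Gamma\circ\rho=\me\circ\chi_\Lambda,
\end{equation}
where $\me\colon E(\Lambda)\to E(\Gamma)$ is a surjective algebra homomorphism. We can now prove Main Theorem A(iv).

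\begin{thm}\label{thm:fg}
Let $\Lambda\to\Gamma$ be a split arrow removal.
\begin{enumerate}[\rm(a)]
\item If $\Lambda$ satisfies \fg{}, then so does $\Gamma$.
\item If $\Gamma$ satisfies \fg{} and $\pd_{\Lambda^\env}K<\infty$, then $\Lambda$ satisfies \fg{}.
\item If $\Lambda$ satisfies \fg{} and $\me$ induces a singular equivalence, then $\pd_{\Lambda^\env}K<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(a) Take $H$ as in Lemma \ref{lem:fg}. By \eqref{eq:square}, $E(\Gamma)$ is finitely generated over $\rho(H)$.

(b) The algebra $\Gamma$ is Gorenstein. Hence so is $\Lambda$, by Theorem \ref{thm:gor}, and so is $\Lambda^\env$. Thus the bimodule $K$ has finite injective dimension, and $\HH^n(\Lambda,K)=0$ for $n\gg0$. Together with Theorem \ref{thm:ehi} this shows that
\[
\rho\colon\HH^n(\Lambda)\to\HH^n(\Lambda,\Gamma)\to\HH^n(\Gamma)
\]
is bijective for $n\gg0$. Choose a subalgebra of $\HH^*(\Gamma)$ as in Lemma \ref{lem:fg} with generators of large degree, and lift these along $\rho$. The kernel of $E(\Lambda)\to E(\Gamma)$ is finite dimensional. So by \eqref{eq:square}, $E(\Lambda)$ is finitely generated over the subalgebra generated by the lifts.

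(c) The algebra $\Lambda$ is Gorenstein, and $\pd K_\Lambda<\infty$ by Theorem \ref{thm:sing}. Apply Theorem \ref{thm:gor} and Corollary \ref{cor:sing}.
\end{proof}

\subsection{Positive characteristic}
In this subsection $\Lambda$ and $\Gamma$ are arbitrary bound quiver algebras. We say that $E(\Lambda)$ is \emph{finite over its centre} if it is a finitely generated module over a subalgebra generated by finitely many central homogeneous elements of positive even degree. As in Lemma \ref{lem:fg}, this is equivalent to the condition in Main Theorem B(i).

The next proof uses the classical fact that $p$-th powers of central classes survive one more page of a multiplicative spectral sequence. See \cite{NWW} for a use of this fact in the cohomology of filtered algebras.

\begin{prop}\label{prop:lift}
Suppose $\operatorname{char}k=p>0$ and $(\rad\Lambda)^\ell=0$. If $z\in E(\Lambda)$ is central and homogeneous of even degree, then $z^{p^{\ell-1}}$ lies in the image of $\chi_\Lambda$.
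\end{prop}
\begin{proof}
Put $\rr=\rad\Lambda$, and let $\Sigma\subseteq\Lambda$ be the span of the vertex idempotents $e_u$. Hochschild cohomology with coefficients in $B$ is computed by the reduced complex
\[
C^n(B)=\Hom_{\Sigma^\env}(\rr^{\otimes_\Sigma n},B)=\bigoplus_{u,v}D(e_u\rr^{\otimes_\Sigma n}e_v)\otimes e_uBe_v .
\]
If $\rr B=B\rr=0$, then the differential acts only on the first tensor factors. For $B=\Hom_k(S,S)$ each $e_uBe_v$ is one-dimensional. This identifies $E(\Lambda)$, up to passing to the opposite algebra, with $E=\bigoplus_{u,v}E_{uv}$, where $E_{uv}$ is the cohomology of $D(e_u\rr^{\otimes_\Sigma*}e_v)$ and the product is induced by concatenation. The map $\chi_\Lambda$ is induced by $\Lambda\to\Lambda/\rr$, with $\HH^*(\Lambda,\Lambda/\rr)=\bigoplus_uE_{uu}\subseteq E$.

The dg algebra $C^*(\Lambda)$ has the finite multiplicative filtration by the $C^*(\rr^j)$. It gives a spectral sequence of algebras $(\mathcal E_s,d_s)$, in which $d_s$ is a derivation raising the filtration by $s$, and
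\[
\mathcal E_1=\bigoplus_{j,u,v}E_{uv}\otimes e_u(\rr^j/\rr^{j+1})e_v
\]
with componentwise product. Since $z$ commutes with idempotents, $z=\sum_uz_u$ with $z_u\in E_{uu}$. Put $\zeta=\sum_uz_u\otimes e_u$. For $y\in E_{uv}$ we have $z_uy=yz_v$, so $\zeta$ is central in $\mathcal E_1$.

If $\xi\in\mathcal E_s$ is central of even cohomological degree, then
\[
d_s(\xi^p)=p\,\xi^{p-1}d_s(\xi)=0,
\]
and the class of $\xi^p$ is central in $\mathcal E_{s+1}$. By induction $\zeta^{p^{\ell-1}}$ survives to $\mathcal E_\ell$. As $d_s=0$ for $s\geq\ell$, it is a permanent cycle of filtration zero. So it lies in the image of $\HH^*(\Lambda)\to\HH^*(\Lambda,\Lambda/\rr)$.
\end{proof}

The following holds in every characteristic.

\begin{prop}\label{prop:transfer}
If $\Lambda$ satisfies \fg{}, and $\Gamma$ is Gorenstein and singularly equivalent to $\Lambda$, then $E(\Gamma)$ is finite over its centre.
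\end{prop}
\begin{proof}
Take $H\subseteq\HH^*(\Lambda)$ as in Lemma \ref{lem:fg}. Its homogeneous elements act on $\mD^b(\smod\Lambda)$ by natural transformations $1\to[2m]$ commuting with the shift, and this action descends to $\Dsg(\Lambda)$. Let $X\in\mD^b(\smod\Lambda)$ correspond to $\Gamma/\rad\Gamma$ under the equivalence, and put $\widehat E=\bigoplus_n\Hom_{\Dsg}(X,X[n])$. We obtain homomorphisms of graded algebras
\[
H\longrightarrow\widehat E\longleftarrow E(\Gamma),
\]
the first with central image.

By d\'evissage $\bigoplus_n\Hom(X,X[n])$ is a finitely generated $H$-module. By (B2), applied to both algebras, there is therefore a $d$ such that $\widehat E^{\geq d}$ is finitely generated over $H$ and $E(\Gamma)^{\geq d}\to\widehat E^{\geq d}$ is bijective. We may assume that the generators of $H$ have degree at least $d$. Their images then lift to elements $z_i\in E(\Gamma)$. Any commutator with $z_i$ lies in $E(\Gamma)^{\geq d}$ and vanishes in $\widehat E$, so $z_i$ is central. Finally, $E(\Gamma)^{\geq d}$ is finitely generated over the subalgebra generated by the $z_i$, and it has finite codimension in $E(\Gamma)$.
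\end{proof}

\begin{thm}\label{thm:charp}
Suppose $\operatorname{char}k>0$. Then $\Lambda$ satisfies \fg{} if and only if $E(\Lambda)$ is finite over its centre. Moreover, \fg{} is invariant under singular equivalences between Gorenstein algebras.
\end{thm}
\begin{proof}
If $\Lambda$ satisfies \fg{}, use the images under $\chi_\Lambda$ of the generators in Lemma \ref{lem:fg}. Conversely, suppose that $E(\Lambda)$ is finitely generated over $k[z_1,\dots,z_r]$, with the $z_i$ central of positive even degree. Then it is finitely generated over the subalgebra generated by their $p^{\ell-1}$-th powers. These lift to $\HH^*(\Lambda)$ by Proposition \ref{prop:lift}, and Lemma \ref{lem:fg} applies. The last claim now follows from Proposition \ref{prop:transfer}.
\end{proof}

This proves parts (i) and (ii) of Main Theorem B.

\section{A counterexample in characteristic zero}\label{sec:zero}

From now on $\operatorname{char}k=0$. We twist a triangular matrix algebra by a class which obstructs \fg{} but is not seen by the triangulated singularity category. The idea that high-degree Hochschild classes of a function field can be invisible to a triangulated structure is due to Rizzardo and Van den Bergh \cite{RV1,RV2}.

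\subsection{Gluing along a bimodule}
Let $\cA$ be a small dg category closed under shifts and cones. Let $M$ be a dg $\cA$-bimodule, with $M(Y,X)$ contravariant in $Y$. The \emph{gluing} $\cG(M)$, compare \cite[\S4]{KL}, is the following dg category. Its objects are the triples $(X,Y,\mu)$ with $\mu\in M(Y,X)$ a cycle of degree one. A morphism $(X,Y,\mu)\to(X',Y',\mu')$ of degree $n$ is a triple $(a,b,h)$ of elements of degree $n$ in $\cA(X,X')$, $\cA(Y,Y')$ and $M(Y,X')$. Morphisms are composed as triangular matrices, and
\[
d(a,b,h)=(da,\;db,\;dh+\mu'b-(-1)^na\mu).
\]
Shifts and cones in $\cA$ give shifts and cones in $\cG(M)$, so $H^0\cG(M)$ is triangulated.

If $\mu-\mu'=dh$, then $(1,1,h)$ is an isomorphism $(X,Y,\mu)\to(X,Y,\mu')$. Together with the five lemma, this shows that a quasi-isomorphism $M\to M'$ induces a triangle equivalence $H^0\cG(M)\to H^0\cG(M')$. A morphism in the derived category of dg bimodules is a \emph{ghost} if it induces zero on cohomology at every pair $(Y,X)$. The ghosts form an ideal.

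\begin{lem}\label{lem:glue}
Let $U'\to M\to U\xrightarrow{\varphi}U'[1]$ be a triangle of dg bimodules in which $\varphi$ is a composite of four ghosts. Then $H^0\cG(M)$ and $H^0\cG(U'\oplus U)$ are equivalent as $k$-linear triangulated categories.
\end{lem}
\begin{proof}
View bimodules as modules over $\cA^{\mathrm{op}}\otimes\cA$, and replace $U$ by its bar resolution. Let $0=U_{-1}\subseteq U_0\subseteq U_1\subseteq\cdots$ be the filtration by bar length. Each $U_j$ is a summand of $U$ as a graded module. Each $U_j/U_{j-1}$ is homotopy equivalent to a sum of shifts of representable modules. The standard $k$-linear contraction of the augmented bar complex raises the filtration by one. It follows that
\begin{equation}\label{eq:bar}
u\in U,\quad du\in U_j\quad\Longrightarrow\quad u\in U_{j+1}+dU.
\end{equation}

Any morphism from $U_j/U_{j-1}$ followed by a ghost is zero. By induction, any morphism from $U_j$ followed by $j+1$ ghosts is zero. So if we represent $\varphi$ by a closed map $U\to U'$ of degree one, its restriction to $U_3$ is null-homotopic. Extending the homotopy to $U$ and subtracting its boundary, we may assume $\varphi|_{U_3}=0$.

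For $s=0,1$ let $M_s=U'\oplus U$, with $d(u',u)=(du'+s\varphi(u),du)$. Then $M_1\simeq M$, and $M_0$ is the direct sum. For $j\leq3$ the dg subbimodule $L_j=U'\oplus U_j$ of $M_s$ does not depend on $s$. By \eqref{eq:bar}, for $-1\leq j\leq2$ we have
\begin{equation}\label{eq:star}
w\in M_s,\quad dw\in L_j\quad\Longrightarrow\quad w\in L_{j+1}+dM_s.
\end{equation}
Let $\cC$ be the subcategory of $H^0\cG(L_3)$ whose objects are those of $\cG(L_1)$, and whose morphisms are the classes of closed degree zero morphisms of $\cG(L_2)$. The inclusions induce functors $J_s\colon\cC\to H^0\cG(M_s)$ commuting with the shift. We show that both are equivalences.

By \eqref{eq:star} with $j=-1$, every object of $H^0\cG(M_s)$ is isomorphic to an object of $\cG(L_0)$. Next let $(a,b,h)$ be a closed morphism of $\cG(M_s)$ between objects of $\cG(L_j)$, where $j\leq1$. Then $dh\in L_j$, so up to a boundary $h\in L_{j+1}$. In particular $J_s$ is full. Finally, suppose that a morphism of $\cG(L_2)$ between objects of $\cG(L_1)$ equals $d(a',b',h')$ in $\cG(M_s)$. Then $dh'\in L_2$, so we can replace $h'$ by an element of $L_3$ with the same differential. Hence $J_s$ is faithful.

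The same argument with $j=0$ shows that every morphism of $H^0\cG(M_s)$ is isomorphic to the class of a closed morphism of $\cG(L_1)$. The standard cone triangle of such a morphism lies in $\cC$. Therefore $J_s$ sends a triangle of $\cC$ to a distinguished triangle precisely when it is isomorphic in $\cC$ to one of these standard triangles. This condition does not involve $s$, so $J_1J_0^{-1}$ is a triangle equivalence.
\end{proof}

\subsection{The two algebras}
Let $C_1$ be the path algebra of the quiver with four arrows from four distinct vertices to a central vertex. Put
\[
C=C_1^{\otimes4},\qquad R=k[x]/(x^2),\qquad A=R\otimes C.
\]
The bimodule $C$ has a projective resolution $P$ of length four. Since the quiver is a tree, $\HH^*(C_1)=k$ by \cite{Hap}. Hence $\HH^*(A)=\HH^*(R)$. The periodic bimodule resolution of $R$ gives $\HH^{2m}(A)=k\eta^m$ for $m\geq1$, where $\eta$ is the periodicity class of degree two.

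Let $F=k(z_1,\dots,z_4)$. Define $\iota_i\colon C_1\to\mathrm M_6(F)$ by the representation with $F^2$ at the centre, $F$ at the other vertices, and arrows acting by the vectors
\[
(1,0),\qquad(0,1),\qquad(1,1),\qquad(1,z_i).
\]
Their tensor product is a homomorphism $\iota\colon C\to B=\mathrm M_r(F)$, where $r=6^4$. Applying $\partial/\partial z_i$ to matrix entries gives a $k$-linear derivation $\partial_i$ of $B$. It defines an extension of $B$-bimodules
\[
0\to B\to B_i\to B\to0,
\]
with connecting morphism $\delta_i\colon B\to B[1]$. Here $B$ and $B_i$ are infinite dimensional over $k$.

\begin{lem}\label{lem:psi}
There are a finite dimensional $C$-bimodule $V$ and a homomorphism of $C$-bimodules $\beta\colon B\to V$ such that
\[
\psi=\beta\,\delta_4\delta_3\delta_2\delta_1\,\iota\colon C\to V[4]
\]
is non-zero in $\mD(\Mod C^\env)$.
\end{lem}
\begin{proof}
The derivation $\partial_i\iota_i\colon C_1\to\mathrm M_6(F)$ is not inner. Indeed, an element inducing it would commute with the vertex idempotents and the first three arrows, so it would act on $F^2$ as a scalar. The fourth arrow would then force $(0,1)$ to be a multiple of $(1,z_i)$.

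The K\"unneth formula identifies $\HH^*(C,B)$ with the tensor product over $F$ of the four spaces $\HH^*(C_1,\mathrm M_6(F))$. Up to sign, $\omega=\delta_4\delta_3\delta_2\delta_1\iota$ is the cup product of the classes $\partial_i\iota$, which is the tensor product of the classes $\partial_i\iota_i$. So $\omega\neq0$.

Put $V=D\Ext^4_{C^\env}(C,C^\env)$. Since $P$ has length four and finitely generated terms, $\Ext^4_{C^\env}(C,-)$ is given by tensoring with $\Ext^4_{C^\env}(C,C^\env)$. So there is an isomorphism
\[
D\Ext^4_{C^\env}(C,N)\simeq\Hom_{C^\env}(N,V),
\]
natural in the arbitrary bimodule $N$. Let $\beta$ correspond to a linear form which does not vanish on $\omega$. By naturality this form factors through $\Ext^4_{C^\env}(C,\beta)$, and therefore $\beta\omega\neq0$.
\end{proof}

Represent $\psi$ by a chain map $P\to V[4]$. Regard it as an endomorphism of $T=P\oplus V[4]$ with square zero, and put $g=1+\psi$. Let $Z$ be $R\otimes T$, made into a complex of $A$-bimodules by letting $x$ act as $x\otimes1$ on the left and as $x\otimes g$ on the right. There is an exact sequence
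\begin{equation}\label{eq:Z}
0\to R\otimes V[4]\to Z\to R\otimes P\to0.
\end{equation}
Let $\widetilde R=R\otimes k[\epsilon]/(\epsilon^2)$, with $x$ acting as $x\otimes1$ on the left and as $x\otimes(1+\epsilon)$ on the right. Then \eqref{eq:Z} is the pushout along $1\otimes\psi$ of
\[
0\to R\otimes P\to\widetilde R\otimes P\to R\otimes P\to0.
\]
Consequently its connecting morphism $A\to R\otimes V[5]$ factors through $(1\otimes\psi)[1]$.

Let $W\to Z$ be a resolution by finitely generated projective bimodules in non-negative homological degrees. Define
\[
N_0=R\otimes(C\oplus V),\qquad N_1=\operatorname{Coker}(W_5\to W_4),\qquad
\Lambda_s=\begin{pmatrix}A&N_s\\0&A\end{pmatrix}.
\]
As $Z$ has no homology above degree four, there is a triangle
\begin{equation}\label{eq:N}
W_{<4}\to Z\to N_1[4]\to W_{<4}[1].
\end{equation}
Since $C$ has finite global dimension, \eqref{eq:Z} and \eqref{eq:N} show that $N_0$ and $N_1$ have finite projective dimension over $A$ on either side. The same then holds over $\Lambda_s$. The projection $\Lambda_s\to A\times A$ is a split arrow removal with kernel $N_s$, and $A$ is Gorenstein. By Theorem \ref{thm:gor}, both $\Lambda_0$ and $\Lambda_1$ are Gorenstein.

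\subsection{The singular equivalence}

\begin{prop}\label{prop:equiv}
The algebras $\Lambda_0$ and $\Lambda_1$ are singularly equivalent.
\end{prop}
\begin{proof}
Let $\cA$ be a small model of the dg category of acyclic complexes of finitely generated projective $A$-modules. For a bounded complex $N$ of arbitrary $A$-bimodules, define a dg $\cA$-bimodule by
\[
\Theta(N)(Y,X)=\Hom^\bullet_A(Y,X\otimes_AN).
\]
The terms of $X$ and $Y$ are projective, so $\Theta$ is exact. It therefore gives a triangle functor from $\mD^b(\Mod A^\env)$ to the derived category of dg bimodules. This functor kills perfect complexes, since $X\otimes_A(A\otimes A)=X\otimes A$ is contractible.

Let $e_1,e_2$ be the diagonal idempotents of $\Lambda_s$. Decomposing projective modules according to $e_1\Lambda_s$ and $e_2\Lambda_s$, we see that a complex of projective $\Lambda_s$-modules is a triple $(X,Y,\mu)$. Here $X$ and $Y$ are complexes of projective $A$-modules, and $\mu\colon Y\to X\otimes_AN_s$ is closed of degree one. Its $e_1$-component is $X$, and its $e_2$-component is an extension of $Y$ by $X\otimes_AN_s$. If $X$ is acyclic, then so is $X\otimes_AN_s$, because ${}_AN_s$ has finite flat dimension. Thus the acyclic complexes form the dg category $\cG(\Theta N_s)$, and (B1) gives
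\[
\Dsg(\Lambda_s)\simeq H^0\cG(\Theta N_s).
\]

We claim that each $\Theta(1\otimes\delta_i)$ is a ghost. It suffices to show that for every $X\in\cA$ the map
\begin{equation}\label{eq:onto}
X\otimes_A(R\otimes B_i)\to X\otimes_A(R\otimes B)=:X'
\end{equation}
has a section as a map of complexes of $A$-modules. The complex $X'$ is acyclic, since $R\otimes B$ has finite flat dimension over $A$. Under Morita equivalence it corresponds to an acyclic complex of finitely generated free $F[x]/(x^2)$-modules. Such a complex is the sum of a contractible complex and a minimal one. The differentials of the latter are $x$ times matrices over $F$. These matrices are invertible by exactness, and successive changes of basis turn them into identity matrices. Hence $X'\simeq X_0\otimes F^r$, where $X_0$ is a complex of $R$-modules and $F^r$ is the simple $B$-module. Now \eqref{eq:onto} is obtained by tensoring $X_0$ with the surjection $F^r\otimes_BB_i\to F^r$. This surjection splits because $B$ is semisimple, which proves the claim.

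It follows that $\Theta$ sends the connecting morphism of \eqref{eq:Z} to a composite of four ghosts. By \eqref{eq:N} we have $\Theta N_1\simeq(\Theta Z)[-4]$, so there is a triangle
\[
\Theta(R\otimes V)\to\Theta N_1\to(\Theta A)[-4]\to\Theta(R\otimes V)[1]
\]
to which Lemma \ref{lem:glue} applies. The morphism $\eta^2\colon A\to A[4]$ has a perfect cone, so $(\Theta A)[-4]\simeq\Theta A$. The sum of the two outer terms is thus $\Theta N_0$, and the result follows.
\end{proof}

\subsection{The \fg{} condition for the two algebras}

\begin{prop}\label{prop:notfg}
The algebra $\Lambda_0$ satisfies \fg{}, and $\Lambda_1$ does not.
\end{prop}
\begin{proof}
We have $\Lambda_0=R\otimes C'$, where $C'=\left(\begin{smallmatrix}C&C\oplus V\\0&C\end{smallmatrix}\right)$ has finite global dimension. So $E(\Lambda_0)=E(R)\otimes E(C')$ is finitely generated over $k[\eta]$, and $\Lambda_0$ satisfies \fg{}.

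Suppose that $\Lambda_1$ satisfies \fg{}. By the proof of Theorem \ref{thm:fg}(a), $E(A\times A)$ is finitely generated over the image of the even part of $\HH^*(\Lambda_1)$. As $E(A)$ is infinite dimensional, there is a morphism $\theta\colon\Lambda_1\to\Lambda_1[2m]$ in $\mD(\Lambda_1^\env)$, with $m\geq1$, such that
\[
\rho(\theta)=(e_1\theta e_1,\,e_2\theta e_2)=(c\eta^m,\,c'\eta^m),\qquad c,c'\in k,\quad c\neq0.
\]
Replacing $\theta$ by a power, we may take $m$ as large as we wish.

For a complex $Y$ of $\Lambda_1$-bimodules, multiplication gives natural maps
\[
e_1Ye_1\Lt_AN_1\longrightarrow e_1Ye_2\longleftarrow N_1\Lt_Ae_2Ye_2,
\]
and both are invertible for $Y=\Lambda_1$. Naturality with respect to $\theta$ gives $c\,\eta^m\otimes N_1=c'N_1\otimes\eta^m$. In other words, the natural transformation
\[
\gamma=c\,\eta^m\Lt_A(-)\;-\;c'(-)\Lt_A\eta^m\colon1\to[2m]
\]
of $\mD^b(\smod A^\env)$ vanishes on $N_1$. By \eqref{eq:N}, $\gamma_Z$ factors through $W_{<4}[2m]$. Since $A^\env$ is Gorenstein, $\Hom(Z,W_{<4}[2m])=0$ for $m\gg0$. Hence $\gamma_Z=0$.

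We now apply $k\Lt_R(-)\Lt_Rk$, with values in $\mD(\Mod C^\env)$, using on both sides the resolution $\cdots\xrightarrow{x}R\xrightarrow{x}R$ of $k$. Then $Z$ becomes the total complex $\Phi$ of the following double complex of complexes. It has a copy $\Phi_{ij}$ of $R\otimes T$ in each position $i,j\geq0$, and differentials
\[
x\otimes1\colon\Phi_{ij}\to\Phi_{i-1,j},\qquad(-1)^i\,x\otimes g\colon\Phi_{ij}\to\Phi_{i,j-1}.
\]
On the resolution of $k$, the class $\eta$ acts, up to sign, as the shift by two places. So up to signs the left and right actions of $\eta^m$ become the maps $\sigma,\sigma'\colon\Phi\to\Phi[2m]$ which lower $i$, respectively $j$, by $2m$. Thus $c\sigma=\pm c'\sigma'$ in the derived category.

Define signs by $s_0=1$ and $s_{i+1}=(-1)^{i+1}s_i$. Let $u\colon T[2m]\to\Phi$ have components
\[
v\mapsto s_i\,(1\otimes g^iv)\in\Phi_{i,2m-i},\qquad0\leq i\leq2m.
\]
The two contributions to $\Phi_{i,2m-1-i}$ cancel, so $u$ is a chain map. Projection onto $\Phi_{00}$ followed by reduction modulo $x$ is a chain map $w\colon\Phi\to T$. We have $w\sigma u=\pm g^{2m}$ and $w\sigma'u=1$. Therefore
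\[
c\,(1+2m\psi)=c\,g^{2m}=\pm c'\cdot1_T
\]
in the derived category. The component $P\to V[4]$ of this equation reads $2mc\,\psi=0$. Since $c\neq0$ and $\operatorname{char}k=0$, this contradicts Lemma \ref{lem:psi}.
\end{proof}

\begin{thm}
Over every field of characteristic zero, $\Lambda_0$ and $\Lambda_1$ are singularly equivalent Gorenstein algebras with the common split arrow removal $A\times A$, and only $\Lambda_0$ satisfies \fg{}. Moreover, $E(\Lambda_1)$ is finite over its centre.
\end{thm}
\begin{proof}
Combine Propositions \ref{prop:equiv}, \ref{prop:notfg} and \ref{prop:transfer}.
\end{proof}

This is Main Theorem B(iii). Since $A\times A$ satisfies \fg{}, the algebra $\Lambda_1$ also shows that in Theorem \ref{thm:fg}(b) it is not enough for $K$ to have finite projective dimension on each side.

\end{document}
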